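\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\PP}{P}
\DeclareMathOperator{\EE}{E}
\newcommand{\dH}{\mathrm{d}_H}
\newcommand{\dV}{\mathrm{d}_V}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{A short proof of the law of large numbers for ballistic random walks under lateral decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the strong law of large numbers and the deviation bound of Arcanjo, Baldasso, Hil\'ario and dos Santos for ballistic random walks in one-dimensional dynamic random environments with lateral decoupling. Comparing the walk with walks started from the vertices of a deterministic ladder gives one inequality between tail probabilities, and iterating it shows that the walk concentrates around its median. The proof also improves the constant in the deviation bound, and allows the errors in both hypotheses to decay like any negative power.

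\medskip
\noindent\emph{Keywords and phrases.} Random walks, dynamic random environment, law of large numbers, decoupling.

\noindent MSC 2020: 60K37, 60F15.
\end{abstract}

\section{Introduction}

A random walk in a dynamic random environment jumps at rates that are read from a random medium, which itself changes with time. Even if the medium is stationary, the increments of the walk usually are not, because the walk chooses which parts of the medium it sees. For this reason the existence of an asymptotic speed does not follow directly from an ergodic theorem.

Arcanjo, Baldasso, Hil\'ario and dos Santos \cite[Theorem~2.1]{ABHS} proved that a nearest-neighbor walk on $\Z$ has a speed under two hypotheses. The first, \eqref{e:DEC} below, says that correlations in the medium travel at speed at most $v_\circ$. The second, \eqref{e:BAL}, says that the walk travels at speed at least $v_\star>v_\circ$. Their theorem applies to strongly drifted walks on the zero-range process and on the asymmetric exclusion process. Its proof follows the method of \cite{BHT,HKT}: one defines an upper and a lower speed, bounds the deviations beyond them, and shows by contradiction that they are equal. This takes three separate renormalization arguments.

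Here we derive the whole theorem, in the slightly stronger form of Theorem~\ref{t:main}, from one inequality for the tails of the position $X_t$ of the walk (Proposition~\ref{p:ladder}). Suppose that $X_t/t$ exceeds $u$ with probability at most $1/2$, and exceeds some $w>u$ with very small probability. The inequality and one induction show that $w$ can be moved a fixed fraction of the way towards $u$ without losing this property. Repeating the step brings $w$ as close to a median as we wish. The same argument handles the lower tail, and the two bounds meet at the median. So there are no upper and lower speeds to compare.

Section~\ref{ss:discussion} says which ideas are taken from earlier work.

\subsection*{Outline of the paper}

Section~\ref{s:setting} contains the model, the theorem, a discussion of the literature and two elementary lemmas. In Section~\ref{s:overview} we state the two propositions on which the proof rests. They are proved in Sections~\ref{s:ladder} and~\ref{s:improve}, and the theorem is deduced in Section~\ref{s:main}. We use no result from the cited papers.

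\section{Mathematical setting and main result}\label{s:setting}

The model and the assumptions are those of \cite{ABHS}, except that the exponents $\gamma_\circ$ and $\gamma_\star$, which must exceed $1$ there, may equal $1$ here.

\medskip
\noindent\textbf{Notation.} Let $\N=\{1,2,\dots\}$, $\R_+=[0,\infty)$ and $\LL=\Z\times\R_+$. The symbols $\vee$ and $\wedge$ stand for maximum and minimum, and $\log^+t=\log(t\vee1)$.

\subsection{The dynamic random environment}

The environment is a family $\eta=(\eta_t(x))_{(x,t)\in\LL}$ of random variables on a probability space $(\Omega,\mathcal F,\PP)$, with values in a measurable space $S$. We assume that $\eta_t(x)$ is jointly measurable in $t$ and $\omega\in\Omega$, and that the law of $\eta$ is invariant under shifts by elements of $\LL$.

For two subsets of $\R^2$, let $\dH$ be the distance between their projections on the first (space) axis, and $\dV$ the distance between their projections on the second (time) axis.

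\medskip
\noindent\textbf{Decoupling Assumption:} There are $v_\circ,\kappa_\circ,C_\circ,C_1,C_2>0$ and $\gamma_\circ\ge1$ with the following property. Let $B_1=(-\infty,x_1]\times[t_1,t_1+s]$ and $B_2=[x_2,\infty)\times[t_2,t_2+s]$, where $x_1,x_2\in\R$ and $t_1,t_2,s\ge0$, and suppose that
\begin{equation}\label{e:separation}
\dH\ge v_\circ\dV+C_1s+C_2 .
\end{equation}
If $f_i:\Omega\to[0,1]$ is measurable with respect to $\sigma(\eta_t(x):(x,t)\in B_i\cap\LL)$ for $i=1,2$, then
\begin{equation}\label{e:DEC}
\EE[f_1f_2]\le\EE[f_1]\EE[f_2]+C_\circ e^{-\kappa_\circ(\log^+\dH)^{\gamma_\circ}} .
\end{equation}

\subsection{The random walk}

Let $\alpha,\beta:S\to\R_+$ be measurable, with $\alpha+\beta\le\Lambda$ for some $\Lambda\in[1,\infty)$. Let $\Pi$ be a Poisson point process of unit intensity on $\LL\times[0,\Lambda]$, independent of $\eta$. A walker can move only when it meets a point of $\Pi$, that is, when it is at $x$ just before time $t$ and $(x,t,\zeta)\in\Pi$ for some $\zeta$. It then jumps
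\[
\text{to $x+1$ if }\ \zeta\le\alpha(\eta_t(x)),\qquad
\text{to $x-1$ if }\ \alpha(\eta_t(x))<\zeta\le(\alpha+\beta)(\eta_t(x)),
\]
and otherwise stays at $x$. For $y=(x,r)\in\LL$, let $X^y_t$ be the position at time $r+t$ of the walker placed at $x$ at time $r$. Paths are right-continuous, and all walkers use the same $\eta$ and $\Pi$. We abbreviate $X=X^{(0,0)}$.

\subsection{Main result}

\noindent\textbf{Ballisticity Assumption:} There are $v_\star,\kappa_\star,C_\star>0$ and $\gamma_\star\ge1$ such that, for every $t\ge0$,
\begin{equation}\label{e:BAL}
\PP(X_t\le v_\star t)\le C_\star e^{-\kappa_\star(\log^+t)^{\gamma_\star}} .
\end{equation}

\begin{theorem}\label{t:main}
Assume \eqref{e:DEC} and \eqref{e:BAL} with $v_\star>v_\circ$, and put $\gamma=\gamma_\circ\wedge\gamma_\star$ and $\bar\kappa=\kappa_\circ\wedge\kappa_\star$. There is a number $v\ge v_\star$ with the following property. For all $\varepsilon>0$ and $\kappa\in(0,\bar\kappa)$ there is $C_{\varepsilon,\kappa}<\infty$ such that
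\begin{equation}\label{e:main}
\PP\big(\exists\,t\ge T:\ |X_t-vt|\ge\varepsilon t\big)\le C_{\varepsilon,\kappa}\,e^{-\kappa(\log^+T)^\gamma}\qquad\text{for every }T\ge0 .
\end{equation}
Moreover, $X_t/t\to v$ almost surely and in $L^p$ for every $p\in[1,\infty)$.
\end{theorem}

Theorem~2.1 of \cite{ABHS} is the case $\gamma>1$, $\kappa=\bar\kappa/9$. The case $\gamma=1$ covers errors in \eqref{e:DEC} and \eqref{e:BAL} that decay polynomially, with any positive exponent.

\subsection{Related works and discussion of the proof}\label{ss:discussion}

Many laws of large numbers in dependent environments come from exact or approximate regeneration. This is the approach of Comets and Zeitouni \cite{CZ} for static mixing environments, of Avena, den Hollander and Redig \cite{AHR} for cone-mixing dynamic ones, and of \cite{HHSST} for a cloud of independent random walks. It needs either mixing that is uniform in the initial state or special features of the model.

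Blondel, Hil\'ario and Teixeira \cite{BHT} found an alternative in dimension one, based on the fact that coupled walks do not cross. They assume that correlations between boxes decay polynomially in time, with exponent larger than $8$. Hil\'ario, Kious and Teixeira \cite{HKT} combined this method with a lateral decoupling for the symmetric exclusion process, and \cite{ABHS} carried it over to the present setting. Allasia adapted it to walks with finite-range jumps \cite{A1} and to static planar environments \cite{A2}. All these proofs introduce two limiting speeds (or directions) and identify them through trapped and threatened points. More recently, Conchon-Kerjan and Palaniappan \cite{CP} obtained a speed by finite-range approximation, for all but countably many densities in a monotone family of particle systems. Their argument varies the density, a parameter that is absent from Theorem~\ref{t:main}.

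Our proof is closest to \cite{BHT,ABHS}, and it borrows several ideas from them. From \cite{BHT} we take the use of one walk as a barrier for the others, and the free choice of the initial scale. From \cite{ABHS} we take the use of $v_\star>v_\circ$ to separate boxes laterally. Squaring a probability by finding two distant bad events, and interpolating between scales afterwards, are standard in renormalization and appear in both papers. The lemmas of Section~\ref{ss:basic} are versions of the preliminary facts in \cite[Section~2.7]{ABHS}.

The new ingredients are the ladder of Section~\ref{s:ladder} and the contraction towards a median. The ladder has deterministic vertices, so we never take a union over an interval of starting points or follow the walk through a grid of boxes. In the resulting inequality, the loss of speed is proportional to the gap that remains to be closed, and the combinatorial factor can be taken equal to $1$. The induction can therefore start from probability $1/2$. This one induction replaces the three in \cite[Sections~4.2, 5.1 and~5.2]{ABHS}, and trapped and threatened points are not needed.

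\subsection{Basic properties of the construction}\label{ss:basic}

From now on the hypotheses of Theorem~\ref{t:main} are assumed. Set
\[
\lambda=3\Lambda,\qquad C_3=2\lambda+C_1+C_2+1,\qquad
\delta(t)=C_\circ e^{-\kappa_\circ(\log^+ t)^{\gamma_\circ}}+2e^{-t}.
\]
Since $\eta$ and $\Pi$ are independent and shift invariant, $X^{(x,r)}-x$ has the law of $X$ for each $(x,r)\in\LL$.

\begin{lemma}[Increments and monotonicity]\label{l:basic}\leavevmode
\begin{enumerate}
\item[a)] There is a Poisson process $J$ of rate $\Lambda$ such that $|X_t-X_r|\le J_t-J_r$ whenever $r\le t$. Furthermore, for all $r,t\ge0$,
\begin{equation}\label{e:increments}
\PP\Big(\sup_{0\le s\le t}|X_{r+s}-X_r|>\lambda t\Big)\le e^{-t}.
\end{equation}
\item[b)] Let $(x,r)\in\LL$ and $t\ge0$. Almost surely, $X_r\le x$ implies $X_{r+t}\le X^{(x,r)}_t$, and $X_r\ge x$ implies $X_{r+t}\ge X^{(x,r)}_t$.
\end{enumerate}
\end{lemma}

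\begin{proof}
a) Let $J_t$ count the points of $\Pi$ met by $X$ up to time $t$. Given $\eta$, the waiting times between these meetings are independent exponential variables of rate $\Lambda$, by the strong Markov property of $\Pi$. So $J$ is a Poisson process, and in particular the walk does not explode. Markov's inequality for $e^{J_t}$ gives $\PP(J_t>\lambda t)\le e^{(e-1)\Lambda t-3\Lambda t}\le e^{-t}$.

b) Almost surely no two points of $\Pi$ have the same time coordinate, so walkers at different sites never jump simultaneously. As jumps have size one, two walkers cannot change order without meeting. After meeting they move together.
\end{proof}

The next lemma is our only use of \eqref{e:DEC}.

\begin{lemma}[Decoupling of two walks]\label{l:two}
Let $t\ge1$, and let $y=(x,r)$ and $y'=(x',r')$ in $\LL$ satisfy
\begin{equation}\label{e:far}
r'\ge r\qquad\text{and}\qquad x'-x\ge v_\circ(r'-r)+C_3t .
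\end{equation}
Then, for every $A\subset\Z$,
\[
\PP\big(X^y_t-x\in A,\ X^{y'}_t-x'\in A\big)\le\PP(X_t\in A)^2+\delta(t).
\]
\end{lemma}

\begin{proof}
Let $f_1$ be the indicator of the event that $X^y_t-x\in A$ and $\sup_{s\le t}|X^y_s-x|\le\lambda t$, and define $f_2$ in the same way from $y'$. By \eqref{e:increments}, the probability to be bounded is at most $\EE[f_1f_2]+2e^{-t}$. The regions
\[
B_1=(-\infty,x+\lambda t]\times[r,r+t],\qquad B_2=[x'-\lambda t,\infty)\times[r',r'+t]
\]
have $\dV\le r'-r$ and $\dH=x'-x-2\lambda t\ge v_\circ\dV+C_1t+C_2+t$. Thus \eqref{e:separation} holds and $\dH\ge t$. The variable $f_i$ is determined by the points of $\Pi$ in $B_i\times[0,\Lambda]$ and the values of $\eta$ at their space-time locations. Applying \eqref{e:DEC} with $\Pi$ fixed, we get
\[
\EE[f_1f_2\mid\Pi]\le\EE[f_1\mid\Pi]\,\EE[f_2\mid\Pi]+C_\circ e^{-\kappa_\circ(\log t)^{\gamma_\circ}} .
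\]
The two factors on the right depend on $\Pi$ in disjoint regions, so they are independent. Each has mean at most $\PP(X_t\in A)$. Taking expectations finishes the proof.
\end{proof}

\section{Proof overview}\label{s:overview}

We work with the two tails of $X_t$,
\[
p^+_t(u)=\PP(X_t>ut),\qquad p^-_t(u)=\PP(X_t<ut).
\]
The first is non-increasing in $u$ and the second is non-decreasing. A statement containing $\pm$ is made for each of the two signs. Using $v_\star>v_\circ$, fix $N\in\N$ such that
\begin{equation}\label{e:N}
(v_\star-v_\circ)N\ge C_3+1 .
\end{equation}

\begin{proposition}[Ladder inequality]\label{p:ladder}
For all $u,w\ge v_\star$, $t\ge N$, $s\ge Nt$ and $m\in\N$,
\begin{equation}\label{e:ladder}
p^\pm_{mt+s}\Big(w+\frac{mt}{mt+s}\,(u-w)\Big)\le m^2\Big[p^\pm_t(u)^2+2p^\pm_s(w)+\delta(t)\Big].
\end{equation}
\end{proposition}

We will apply \eqref{e:ladder} when its last two terms are small in the following sense.

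\begin{definition}
A bounded function $f:[1,\infty)\to\R_+$ is \emph{negligible} if, for each $\kappa\in(0,\bar\kappa)$, we have $f(t)\le e^{-\kappa(\log t)^\gamma}$ for all sufficiently large $t$.
\end{definition}

Finite sums of negligible functions are negligible, and if $f$ is negligible then so is $t\mapsto\sup_{s\ge t}f(s)$. Write $p^\pm(w)$ for the function $t\mapsto p^\pm_t(w)$. By the definition of $\delta$, \eqref{e:increments} and \eqref{e:BAL},
\begin{equation}\label{e:apriori}
\delta,\quad p^+(\lambda)\quad\text{and}\quad p^-(v_\star)\quad\text{are negligible.}
\end{equation}

Take $s=Nt$ in \eqref{e:ladder}. Up to the factor $m^2$ and a small error, the tail probability at $u$ is squared, while the distance from $u$ to $w$ is multiplied by $m/(m+N)$. We iterate this, starting with $m=1$ and letting $m$ grow geometrically. Repeated squaring beats the factors $m^2$, and the product of the ratios $m/(m+N)$ stays bounded away from zero. The outcome is our second proposition.

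\begin{proposition}[Contraction]\label{p:improve}
There is $\rho\in(0,1)$, depending only on $N$, with the following property. Let $u,w\ge v_\star$ satisfy $\pm(w-u)\ge0$. If $p^\pm(w)$ is negligible and $p^\pm_h(u)\le1/2$ for an unbounded set of times $h$, then $p^\pm\big(w+\rho(u-w)\big)$ is negligible.
\end{proposition}

To prove Theorem~\ref{t:main}, we let $v$ be a limit point of the medians of $X_t/t$. Starting from \eqref{e:apriori}, finitely many applications of Proposition~\ref{p:improve} then show that $p^\pm(v\pm\varepsilon)$ is negligible.

\section{Proof of Proposition~\ref{p:ladder}}\label{s:ladder}

\begin{proof}[Proof of Proposition~\ref{p:ladder}]
For the sign $+$, put $a=\lfloor ut\rfloor$ and $b=\lfloor ws\rfloor$. For the sign $-$, put $a=\lceil ut\rceil$ and $b=\lceil ws\rceil$. In both cases $a\ge v_\star t-1$ and $b\ge v_\star s-1$. Since $t\ge N$ and $s\ge Nt$, \eqref{e:N} gives
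\begin{equation}\label{e:ab}
a\ge v_\circ t,\qquad b\ge v_\circ s+C_3t .
\end{equation}
The \emph{ladder} is the directed graph whose vertices are the points
\[
y_i=(ia,\,it),\qquad z_i=y_i+(b,s),\qquad 0\le i\le m,
\]
of $\LL$. Its edges are the \emph{rail edges} $y_i\to y_{i+1}$ and $z_i\to z_{i+1}$ for $0\le i<m$, and the \emph{rungs} $y_i\to z_i$ for $0\le i\le m$; see Figure~\ref{f:ladder}. Call an edge $(x,r)\to(x',r')$ \emph{broken} if
\[
\pm\big(X^{(x,r)}_{r'-r}-x'\big)>0 .
\]
Because the walk takes integer values, each rail edge is broken with probability exactly $p^\pm_t(u)$, and each rung with probability exactly $p^\pm_s(w)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\foreach \i in {0,...,5} {\draw[gray] ({0.8*\i},{0.55*\i}) -- ({0.8*\i+5},{0.55*\i+1.2});}
\draw[gray] (2.4,1.65) -- (4,2.75);
\draw[gray] (5.8,1.75) -- (6.6,2.3);
\draw[red,thick,dashed] (1.6,1.1) -- (2.4,1.65);
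\draw[red,thick,dashed] (5,1.2) -- (5.8,1.75);
\draw[blue,ultra thick] (0,0) -- (1.6,1.1) -- (6.6,2.3) -- (9,3.95);
\foreach \i in {0,...,5} {
  \fill ({0.8*\i},{0.55*\i}) circle (1.8pt) node[above left] {$y_{\i}$};
  \fill ({0.8*\i+5},{0.55*\i+1.2}) circle (1.8pt) node[below right] {$z_{\i}$};
}
\end{tikzpicture}
\caption{\small A ladder with $m=5$; time runs upwards. The thick path avoids the two broken (dashed) edges. A broken edge $z_j\to z_{j+1}$ with $j\ge2$ would leave no such path.}
\label{f:ladder}
\end{figure}

If $\pm(X_r-x)\le0$ and the edge $(x,r)\to(x',r')$ is not broken, then $\pm(X_{r'}-x')\le0$, by Lemma~\ref{l:basic}\,b). The walk $X$ starts at $y_0$. Hence, if some directed path from $y_0$ to $z_m$ has no broken edge, then
\[
\pm X_{mt+s}\le\pm(ma+b)\le\pm(mut+ws).
\]
So the left-hand side of \eqref{e:ladder} is at most the probability that no such path exists.

Suppose that no such path exists and that no rung is broken. The path $y_0\to\dots\to y_m\to z_m$ contains a broken edge; let $y_i\to y_{i+1}$ be the first one. The path $y_0\to\dots\to y_i\to z_i\to\dots\to z_m$ also contains a broken edge, which must be $z_j\to z_{j+1}$ for some $j\ge i$.

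For fixed $0\le i\le j<m$ we have $z_j-y_i=(j-i)(a,t)+(b,s)$, so by \eqref{e:ab} the points $y_i$ and $z_j$ satisfy \eqref{e:far}. By Lemma~\ref{l:two}, the edges $y_i\to y_{i+1}$ and $z_j\to z_{j+1}$ are both broken with probability at most $p^\pm_t(u)^2+\delta(t)$. A union bound over the rungs and the pairs $(i,j)$ shows that the left-hand side of \eqref{e:ladder} is at most
\[
(m+1)\,p^\pm_s(w)+\frac{m(m+1)}2\big[p^\pm_t(u)^2+\delta(t)\big].
\]
Since $m+1\le2m\le 2m^2$, this proves \eqref{e:ladder}.
\end{proof}

\section{Proof of Proposition~\ref{p:improve}}\label{s:improve}

For integers $k\ge0$, define
\[
m_k=\big\lfloor(4/3)^{k/2}\big\rfloor,\qquad
L_k=\prod_{0\le j<k}(m_j+N),\qquad
\rho_k=\prod_{0\le j<k}\frac{m_j}{m_j+N}.
\]
Since $\sum_j1/m_j<\infty$, the sequence $\rho_k$ decreases from $\rho_0=1$ to a positive limit. We let $\rho$ be half of this limit. Also, $\log(m_j+N)=\frac j2\log\frac43+O(1)$, so that
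\begin{equation}\label{e:growth}
\log L_k=c_1k^2+O(k),\qquad\text{where }c_1=\tfrac14\log\tfrac43 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:improve}]
Fix the sign and drop it from the notation. The function $\Delta(t)=\delta(t)+2\sup_{s\ge t}p_s(w)$ is negligible. For a number $h\ge N$ to be chosen, put
\[
t_k=hL_k,\qquad u_k=w+\rho_k(u-w),\qquad
q_k=(\tfrac43)^{k+2}\,p_{t_k}(u_k),\qquad
\Delta_k=4\,(\tfrac43)^{2k+3}\,\Delta(t_k).
\]
Each $u_k$ lies between $u$ and $w$, so $u_k\ge v_\star$. Apply \eqref{e:ladder} to the speeds $u_k$ and $w$, with $t=t_k$, $s=Nt_k$ and $m=m_k$. This gives $p_{t_{k+1}}(u_{k+1})\le(4/3)^k\,[p_{t_k}(u_k)^2+\Delta(t_k)]$, that is,
\begin{equation}\label{e:recursion}
q_{k+1}\le\tfrac34q_k^2+\tfrac14\Delta_k\le q_k^2\vee\Delta_k .
\end{equation}

\emph{Choice of $h$.} For large $t$ we have $\Delta(t)\le t^{-\bar\kappa/2}$, and by \eqref{e:growth} the sequence $(4/3)^{2k}L_k^{-\bar\kappa/2}$ is bounded. Hence $\sup_k\Delta_k\to0$ as $h\to\infty$. We may therefore fix $h\ge N$ with $\sup_k\Delta_k\le8/9$ and $p_h(u)\le1/2$. Then $q_0\le8/9$, and \eqref{e:recursion} keeps $q_k\le8/9$ for all $k$.

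\emph{Decay along the scales.} Let $0<\kappa<\kappa'<\bar\kappa$ and $\phi_k=e^{-\kappa'(\log t_k)^\gamma}$. By \eqref{e:growth},
\begin{equation}\label{e:asymptotics}
(\log t_k)^\gamma\sim(\log t_{k+1})^\gamma\sim(\log t_{k+2})^\gamma\sim c_1^\gamma k^{2\gamma}\qquad\text{as }k\to\infty,
\end{equation}
and $k=o(k^{2\gamma})$. Since $\Delta$ is negligible and $\Delta_k=e^{O(k)}\Delta(t_k)$, there is $k_0$ such that
\begin{equation}\label{e:k0}
\phi_k^2\vee\Delta_k\le\phi_{k+1}\qquad\text{for all }k\ge k_0 .
\end{equation}
By induction from \eqref{e:recursion} and \eqref{e:k0},
\[
q_k\le(8/9)^{2^{k-k_0}}\vee\phi_k\qquad\text{for all }k\ge k_0 .
\]
As $\log(1/\phi_k)$ grows only polynomially in $k$, it follows that $q_k\le\phi_k$ for all large $k$.

\emph{Intermediate times.} Given a large $T$, take $k$ with $t_{k+1}\le T<t_{k+2}$, and write $T=mt_k+s$ with $m$ an integer and $Nt_k\le s<(N+1)t_k$. Then $m_k\le m\le L_{k+2}/L_k=e^{O(k)}$. For large $k$ we have $m\ge N+1$, so $mt_k/T\ge1/2$ and $\rho_k\,mt_k/T\ge\rho$. Using first the monotonicity of $p_T$ together with $\pm(w-u)\ge0$, and then \eqref{e:ladder} and \eqref{e:k0}, we obtain
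\[
p_T\big(w+\rho(u-w)\big)\le p_T\Big(w+\frac{mt_k}{T}(u_k-w)\Big)\le m^2\,(q_k^2+\Delta_k)\le e^{O(k)}\phi_{k+1}.
\]
By \eqref{e:asymptotics} and $\kappa<\kappa'$, for large $k$ the right-hand side is at most $e^{-\kappa(\log t_{k+2})^\gamma}\le e^{-\kappa(\log T)^\gamma}$. Since $\kappa\in(0,\bar\kappa)$ was arbitrary, $p\big(w+\rho(u-w)\big)$ is negligible.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\mu_t$ be a median of $X_t/t$, so that $p^\pm_t(\mu_t)\le1/2$. By \eqref{e:apriori}, $\mu_t\in[v_\star,\lambda]$ for large $t$. Define
\[
v=\liminf_{t\to\infty}\mu_t\in[v_\star,\lambda].
\]
We claim that
\begin{equation}\label{e:tails}
p^\pm(v\pm\theta)\ \text{ is negligible for every }\theta>0 .
\end{equation}
Put $u=v\pm\theta/2$. Let $w_0=\lambda$ for the sign $+$ and $w_0=v_\star$ for the sign $-$, so that $p^\pm(w_0)$ is negligible. If $\pm(w_0-u)\le0$, then \eqref{e:tails} follows by monotonicity. Otherwise $u\in[v_\star,\lambda]$. We have $p^\pm_h(u)\le1/2$ whenever $|\mu_h-v|\le\theta/2$, and this holds for an unbounded set of times $h$. Applying Proposition~\ref{p:improve} $n$ times, we find that $p^\pm(w_n)$ is negligible, where
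\[
w_n=u+(1-\rho)^n(w_0-u).
\]
For large $n$ we have $|w_n-v|\le\theta$, and \eqref{e:tails} again follows by monotonicity.

Now fix $\varepsilon>0$ and $\kappa\in(0,\bar\kappa)$. Put $\theta=\varepsilon/(2+2\lambda)$ and $T_n=(1+\theta)^nT$, where $T\ge1$ and $n\ge0$. Let $G_n$ be the event that
\[
|X_{T_n}-vT_n|\le\theta T_n\qquad\text{and}\qquad\sup_{T_n\le t\le T_{n+1}}|X_t-X_{T_n}|\le\lambda\theta T_n .
\]
On $G_n$ we have $|X_t-vt|\le(1+2\lambda)\theta T_n<\varepsilon t$ for all $t\in[T_n,T_{n+1}]$. By \eqref{e:increments} and \eqref{e:tails}, if $T$ is large enough then, for all $n\ge0$,
\[
\PP(G_n^c)\le p^+_{T_n}(v+\theta)+p^-_{T_n}(v-\theta)+e^{-\theta T_n}
\le e^{-\kappa(\log T_n)^\gamma}
\le e^{-\kappa(\log T)^\gamma}\,e^{-\kappa(n\log(1+\theta))^\gamma},
\]
where the last step uses $\gamma\ge1$. Summing over $n$ proves \eqref{e:main} for large $T$. The remaining values of $T$ form a bounded set and are covered by enlarging $C_{\varepsilon,\kappa}$.

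Letting $T\to\infty$ in \eqref{e:main} shows that $X_t/t\to v$ almost surely. By Lemma~\ref{l:basic}\,a), $|X_t|/t\le J_t/t$, and the family $(J_t/t)_{t\ge1}$ is bounded in $L^{p+1}$ for every finite $p\ge1$. So the convergence also holds in $L^p$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{A1}
J.~Allasia.
Law of large numbers for a finite-range random walk in a dynamic random environment with nonuniform mixing.
arXiv:2304.03143, 2023.

\bibitem{A2}
J.~Allasia.
Asymptotic direction of a ballistic random walk in a two-dimensional random environment with nonuniform mixing.
arXiv:2307.01603, 2023.

\bibitem{ABHS}
W.~S. Arcanjo, R.~Baldasso, M.~R. Hil\'ario and R.~S. dos Santos.
Law of large numbers for ballistic random walks in dynamic random environments under lateral decoupling.
arXiv:2205.00282, 2022.

\bibitem{AHR}
L.~Avena, F.~den Hollander and F.~Redig.
Law of large numbers for a class of random walks in dynamic random environments.
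\emph{Electron. J. Probab.}, 16:587--617, 2011.

\bibitem{BHT}
O.~Blondel, M.~R. Hil\'ario and A.~Teixeira.
Random walks on dynamical random environments with nonuniform mixing.
\emph{Ann. Probab.}, 48(4):2014--2051, 2020.

\bibitem{CZ}
F.~Comets and O.~Zeitouni.
A law of large numbers for random walks in random mixing environments.
\emph{Ann. Probab.}, 32(1B):880--914, 2004.

\bibitem{CP}
G.~Conchon-Kerjan and T.~Palaniappan.
Law of large numbers for a random walk on dynamic environments with drift.
arXiv:2605.26869, 2026.

\bibitem{HHSST}
M.~R. Hil\'ario, F.~den Hollander, R.~S. dos Santos, V.~Sidoravicius and A.~Teixeira.
Random walk on random walks.
\emph{Electron. J. Probab.}, 20, 2015. arXiv:1401.4498.

\bibitem{HKT}
M.~R. Hil\'ario, D.~Kious and A.~Teixeira.
Random walk on the simple symmetric exclusion process.
\emph{Comm. Math. Phys.}, 379:61--101, 2020.

\end{thebibliography}

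\end{document}
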